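# Complete control of a two-species superfluid by off-axis collisions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all the motions that can be induced in a harmonically trapped mixture of two atomic species by switching the radial confinement between two values. If gravity displaces the clouds from each other along a trap axis, or not at all, no scissors motion can be excited. If the displacement is oblique, as in the $^{41}$K-$^{87}$Rb experiment of Modugno *et al.*, the collisions generate, to any accuracy, every unitary transformation compatible with the atom numbers, exchange symmetry and one mirror reflection. The proof applies to the many-body Schrödinger equation, for all atom numbers at once. It gives no bound on the time required.

---

The scissors mode has served as a probe of superfluidity in trapped gases since its prediction and first observation [1]. In a single condensate it is usually excited by tilting the trap. With the first mixture of condensates of different species, Modugno *et al.* [2] found another mechanism. A brief reduction of the radial confinement made the potassium and rubidium clouds collide off axis, and their long axes began to oscillate. The repeated collisions kept this motion from being a pure scissors mode. Later studies treated the expansion of the scissors mode [3], its frequencies in mixtures and in generalized mean-field models [4], and the coupled dipole modes of K and Rb [5]. These works describe particular modes in mean-field theory, and leave open what else the collisions can excite.

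Control theory does not yet answer this question. Quadratic controls on a harmonic oscillator produce only Gaussian transformations [6], and interactions between atoms of equal mass do not affect their center of mass [7]. General positive results rely on spectral nonresonance conditions [8], which are hard to check for a given many-body system. Others use an additional nonquadratic control field [9], individually addressed modes [10], or a finite lattice [11].

In this Letter we solve the problem for the trap and the control used in Ref. [2]. The condition that the collisions be off axis turns out to separate two extremes: either no scissors motion can be excited, or every motion allowed by symmetry can. Three ideas in the proof come from earlier work. They are the reversal of the evolution by recurrence, together with the Lie algebra of the closed dynamical group [12], the generation of dilations from a quadratic control [9], and the control of a system through one fully controlled subsystem [13]. What has to be shown here is that a single radial parameter gives access to the axial motion, to such a subsystem, and finally to all correlations between the atoms.

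We set $\hbar=1$. Species $s=1,2$ has mass $m_s$ and atom number $N_s$. The index $i$ runs over the first species, $j$ over the second and $l$ over both, and $\sum^{(s)}$ is a sum over species $s$. With $\boldsymbol\rho=(y,z)$, the Hamiltonian is

$$
H(k)=\sum_l\Big[\frac{\mathbf p_l^2}{2m_l}+\frac{k_x}{2}x_l^2+\frac k2\rho_l^2+m_l(g_xx_l+g_zz_l)\Big]+V, \tag{1}
$$

where $k_x,k>0$, and $g_x,g_z$ are the components of gravity along the trap axes. The interaction $V=V_{11}+V_{22}+V_{12}$ is a sum of radial pair potentials $v_{11},v_{22},v_{12}$. They may have any sign and strength, and are continuous and bounded in modulus by $C(1+r)^{-2}$. We also assume that $v_{12}$ is twice continuously differentiable at large $r$, with

$$
v_{12}'(r)\neq0,\qquad v_{12}''(r)/v_{12}'(r)=o(r). \tag{2}
$$

This holds for the van der Waals tail of real atoms, and for exponential tails.

The potential minima of the two species are separated by

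$$
\delta_x=(m_2-m_1)\,g_x/k_x,\qquad \delta_z=(m_2-m_1)\,g_z/k .
$$

Ref. [2] reports $\delta_x=10\ \mu$m and $\delta_z=3.6\ \mu$m.

We fix two radial spring constants $k\ne k'$, which may be arbitrarily close. A *switching sequence* is a finite product of factors $e^{-itH(k)}$ and $e^{-itH(k')}$ with $t\geq0$. It acts on the direct sum of the sectors $L^2(\mathbb R^{3(n_1+n_2)})$, where $N_s=n_s\ge1$. In each sector, let $\Gamma$ be the finite group generated by the permutations of like atoms and by the mirror reflection $M$, which sends every $y_l$ to $-y_l$. We call a unitary *allowed* if it preserves each sector and commutes with $\Gamma$.

**Theorem.**

*(i) If $\delta_x\delta_z=0$, no switching sequence applied to the ground state or to a thermal state excites scissors motion. The density of each species remains symmetric about a plane orthogonal to the $x$ axis or to the $z$ axis.*

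*(ii) If $\delta_x\delta_z\neq0$, then for every allowed unitary $U_*$, every finite set of states $\Psi$ and every $\varepsilon>0$, there is one switching sequence $U$ with $\|(U-U_*)\Psi\|<\varepsilon$ for all these states. No other unitary has this property.*

*(iii) If a third trap setting with a different $k_x$ is also available, (ii) holds with (2) replaced by $v_{12}\not\equiv0$.*

The theorem covers either statistics. A unitary on the bosonic subspace that commutes with $N_1$, $N_2$ and $M$ becomes allowed when extended by the identity, and the same is true if one or both species are fermions.

Part (i) follows from symmetry. Let $c_s=-m_sg_x/k_x$. If $\delta_x=0$, then $c_1=c_2$, and the reflection $x_l\to2c_1-x_l$ commutes with $H(k)$ for every $k$. If $\delta_x\ne0$ and $\delta_z=0$, then $g_z=0$, and the same holds for $z_l\to-z_l$. Equilibrium states have these symmetries and keep them, so the covariance of $x$ and $z$ vanishes in each cloud. The last sentence of (ii) is also immediate, because every switching sequence is allowed.

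To prove the rest of (ii), we truncate the given states and work with finitely many sectors. Let $G$ be the set of unitaries that are strong limits of switching sequences. It is closed under products and strong limits. Both Hamiltonians have discrete spectrum, so simultaneous Diophantine approximation of the eigenvalues gives times $t_n\to\infty$ with $e^{-it_nH}\to1$ strongly. Hence $e^{itH}=\lim e^{-i(t_n-t)H}$ belongs to $G$, and $G$ is a group [12].

Consider operators that in each sector have the form $Q+B$. Here $B$ is bounded and Hermitian, and $Q$ is a Hermitian polynomial of degree at most two in positions and momenta. They are essentially self-adjoint on the Schwartz space [14]. Let $\mathfrak g$ be the set of those operators $A$ for which $e^{itA}\in G$ for all real $t$. It contains $H(k)$ and $H(k')$, and obeys three rules.

(a) It is a real vector space, by the Trotter formula [14]. Thus, if a family in $\mathfrak g$ is a polynomial or a trigonometric polynomial in some parameters, its coefficients lie in $\mathfrak g+i\mathfrak g$.

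(b) If $A_n\in\mathfrak g$ converges on Schwartz functions to an operator $A$ of the above form, then $A\in\mathfrak g$, because $e^{itA_n}\to e^{itA}$ strongly [14]. For multiplication operators, convergence almost everywhere suffices.

(c) It is invariant under conjugation by $e^{iQ}$ for polynomial $Q\in\mathfrak g$, and its bounded part is invariant under conjugation by all of $G$. Differentiating, $i[A,B]\in\mathfrak g$ whenever $A,B\in\mathfrak g$ are both polynomials or both bounded.

The first step is to separate the radial motions of the two species. With $\boldsymbol\pi=(p_y,p_z)$, put

$$
R_s={\sum}^{(s)}\rho_l^2,\quad T_s={\sum}^{(s)}\pi_l^2,\quad Z_s={\sum}^{(s)}z_l,\quad
D_s=\tfrac12{\sum}^{(s)}(\boldsymbol\rho_l\cdot\boldsymbol\pi_l+\boldsymbol\pi_l\cdot\boldsymbol\rho_l).
$$

The difference $H(k)-H(k')$ gives $R=R_1+R_2\in\mathfrak g$. Writing $H=H(k)$, we have

$$
e^{-iuR}He^{iuR}=H+2u\sum_s\frac{D_s}{m_s}+2u^2\sum_s\frac{R_s}{m_s}. \tag{3}
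$$

Since $m_1\neq m_2$, the coefficient of $u^2$ and $R$ together give $R_1,R_2\in\mathfrak g$. The same identity with $R_s$ in place of $R$ gives $D_s\in\mathfrak g$. We can therefore dilate either species radially, $\boldsymbol\rho_l\to\lambda\boldsymbol\rho_l$. This turns $H$ into

$$
H_\lambda=\frac{T_s}{2m_s\lambda^2}+\frac{k\lambda^2}{2}R_s+\lambda m_sg_zZ_s+\dots, \tag{4}
$$

where the omitted terms are independent of $\lambda$ or uniformly bounded.

The limit of $\lambda^2H_\lambda$ as $\lambda\to0$ gives $T_s\in\mathfrak g$. Subtracting the first two terms of (4), dividing by $\lambda$ and letting $\lambda\to\infty$ gives $Z_s\in\mathfrak g$, because $g_z\ne0$. Commutators then give the generator $\sum^{(s)}p_{z,l}$ of translations of either species along $z$, and also $N_s\in\mathfrak g$.

Subtracting these operators from $H$ leaves $H_x+V\in\mathfrak g$, where $H_x$ describes the noninteracting axial oscillators. Under a radial dilation of both species with $\lambda\to\infty$, $V$ tends to zero almost everywhere. So $H_x$ and $V$ belong to $\mathfrak g$ separately. Translating one species to $z=\infty$ removes $V_{12}$ from $V$, and therefore $V_{12}\in\mathfrak g$.

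The second step reaches the axial motion, on which the control does not act directly. We first show that

$$
W=\sum_{ij}(x_i-x_j)^2\in\mathfrak g. \tag{5}
$$

Let $w(t)=v_{12}(\sqrt t)$. Translate species 1 by $\sqrt t$ along $z$, and then dilate both species radially with $\lambda\to0$. This takes $V_{12}$ to

$$
F_t=\sum_{ij}w\big(t+(x_i-x_j)^2\big)\in\mathfrak g .
$$

By (2), $w''/w'\to0$ as $t\to\infty$, so $w'(t+u)/w'(t)\to1$ uniformly for $u$ in bounded intervals. Since $w(t)=-\int_t^\infty w'$ and $w'$ has a fixed sign at large $t$, also $w(t+u)/w(t)\to1$. Thus, pointwise,

$$
\frac{F_t}{w(t)}\to N_1N_2,\qquad \frac{F_t-w(t)N_1N_2}{w'(t)}\to W .
$$

Rule (b), applied to these two limits in turn, proves (5).

Now let $\xi_l=x_l-c_s$ for atoms of species $s$, and let $\Xi_s=\sum^{(s)}\xi_l$ and $P_s=\sum^{(s)}p_{x,l}$. As $c_1-c_2=\delta_x$,

$$
W=N_2\sum_i\xi_i^2+N_1\sum_j\xi_j^2-2\,\Xi_1\Xi_2+2\delta_x(N_2\Xi_1-N_1\Xi_2)+\delta_x^2N_1N_2. \tag{6}
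$$

Label the species so that the axial frequencies $\omega_s=\sqrt{k_x/m_s}$ satisfy $\omega_1>\omega_2$. In terms of the axial ladder operators $a_l$, define

$$
K_s={\sum}^{(s)}a_l^\dagger a_l,\qquad S_s={\sum}^{(s)}(a_l^\dagger)^2,\qquad L_s=[S_s^\dagger,S_s]=4K_s+2N_s .
$$

Then $[L_s,S_s]=8S_s$, and $H_x=\omega_1K_1+\omega_2K_2$ up to multiples of $N_1$ and $N_2$.

Under conjugation by $e^{itH_x}$, the operator (6) oscillates at the frequencies $\omega_s$, $2\omega_s$ and $\omega_1\pm\omega_2$. The highest, $2\omega_1$, differs from all the others, and its coefficient is a nonzero multiple of $N_2S_1$. So $N_2S_1$ and its adjoint lie in $\mathfrak g+i\mathfrak g$. Their commutator is $N_2^2L_1$, and further commutators give $N_2^{2n+1}S_1$ for all $n\geq0$. Since $N_2$ takes finitely many positive values, interpolation gives $f(N_2)S_1$, and then $f(N_2)L_1$, for every function $f$. In particular $K_1\in\mathfrak g$, and hence $K_2\in\mathfrak g$.

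We may now conjugate (6) by $e^{i(\theta_1K_1+\theta_2K_2)}$ with independent angles. Separating the Fourier components gives $N_1S_2$, $\Xi_1\Xi_2$ and $\delta_xN_1\Xi_2$. The first yields $f(N_1)S_2$ and $f(N_1)L_2$ as before. The operators $S_s,S_s^\dagger,L_s$ provide the axial dilations $\xi_l\to\sigma\xi_l$ of either species and its axial kinetic energy. The total kinetic energy therefore belongs to $\mathfrak g$.

Let $E$ project on one sector $(n_1,n_2)$. Double commutators of $\Xi_1\Xi_2$ with $1_{N_2=n_2}L_1$ and with $1_{N_1=n_1}L_2$ give $E\,\Xi_1\Xi_2\in\mathfrak g$. A quarter-period rotation by $K_s$ turns $\Xi_s$ into a multiple of $P_s$. Thus $P_1\Xi_2\in\mathfrak g$ and, *because $\delta_x\neq0$*, also $N_1P_2\in\mathfrak g$. Next,

$$
i[P_1\Xi_2,E\,\Xi_1\Xi_2]=n_1E\,\Xi_2^2,\qquad i[N_1P_2,E\,\Xi_2^2]=2n_1n_2E\,\Xi_2 .
$$

Let $X=\Xi_2/n_2$ and $P=P_2$, so that $[X,P]=i$. Rotating the last two operators by $K_2$, we obtain

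$$
EX,\quad EP,\quad EX^2,\quad EP^2,\quad E(XP+PX)\ \in\ \mathfrak g. \tag{7}
$$

We can thus apply any translation or linear canonical transformation to the axial center of mass of species 2, in one sector only.

The third step uses this coordinate to multiply operators on the remaining ones. Write $\xi_j=X+\eta_j$ with $\sum_j\eta_j=0$. The sector factorizes as $L^2(\mathbb R)\otimes L^2(Y)$, where $Y$ is the linear space of the coordinates $q=(\xi_i,\eta_j,\boldsymbol\rho_l)$. The group $\Gamma$ acts linearly and faithfully on $Y$, and leaves $X$ fixed. Operators on this sector are extended by zero to the others.

Let $\mathfrak b$ be the complex span of the bounded elements of $\mathfrak g$. It is closed under adjoints, commutators and conjugation by $G$. It is also closed in the weak-$*$ topology of operators. Indeed, each closed ball of the bounded part of $\mathfrak g$ is convex and, by (b), strongly closed. It is therefore weak-$*$ closed, and the Krein-Šmulian theorem [15] extends this to the whole space. Define

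$$
\mathcal A=\{A \text{ bounded on } L^2(Y):\ B\otimes A\in\mathfrak b\ \text{ for all bounded } B\}. \tag{8}
$$

This is a weak-$*$ closed linear space, closed under adjoints.

It is also closed under products. Take $A,A'\in\mathcal A$, a unit vector $e$, and orthogonal vectors $f,h\in L^2(\mathbb R)$. Then

$$
\big[\,|f\rangle\langle e|\otimes A,\ |e\rangle\langle h|\otimes A'\,\big]=|f\rangle\langle h|\otimes AA' .
$$

The span of these operators $|f\rangle\langle h|$ contains $|e\rangle\langle e|-|e_n\rangle\langle e_n|$ for any orthonormal sequence $e_n\perp e$. This difference tends weakly to $|e\rangle\langle e|$. The span is therefore weak-$*$ dense, and $AA'\in\mathcal A$. Note also that if an element of $G$ acts in the sector as $U_1\otimes U_2$, then $U_2\mathcal AU_2^\dagger=\mathcal A$.

The collisions supply a nonzero element of $\mathcal A$. Let $V^a$ be obtained from $V_{12}$ by the shift $X\to X-a$ in the chosen sector only. As $a\to\infty$ it tends to $(1-E)V_{12}$, so $EV^a=V^a-(1-E)V_{12}\in\mathfrak b$. Choose $\kappa\ne0$ such that

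$$
\varphi(\rho)=\int e^{-i\kappa u}\,v_{12}\big(\sqrt{u^2+\rho^2}\big)\,du
$$

is not identically zero. This is possible because $v_{12}\not\equiv0$. The function $\varphi$ is continuous and vanishes at infinity. We have

$$
\int e^{-i\kappa a}EV^a\,da=e^{i\kappa\delta_x}\,e^{-i\kappa X}\otimes A,\qquad
A=\sum_{ij}e^{i\kappa(\xi_i-\eta_j)}\varphi(|\boldsymbol\rho_i-\boldsymbol\rho_j|). \tag{9}
$$

The truncated integrals are uniformly bounded and converge strongly, so this operator lies in $\mathfrak b$. Conjugating it with the transformations generated by (7) gives $e^{i(bX+b'P)}\otimes A\in\mathfrak b$ for all real $(b,b')\ne0$. These Weyl operators span a weak-$*$ dense set of bounded operators on $L^2(\mathbb R)$. Hence $A\in\mathcal A$.

The fourth step shows that $\mathcal A$ contains every operator on $L^2(Y)$ that commutes with $\Gamma$. The axial and radial dilations of either species, and the translations along $z$, all have the product form $U_1\otimes U_2$. Consequently $\mathcal A$ contains the functions

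$$
\sum_{ij}e^{i\kappa(\sigma\xi_i-\tau\eta_j)}\,\varphi\big(|\lambda\boldsymbol\rho_i-\mu\boldsymbol\rho_j+d\,\mathbf e_z|\big) \tag{10}
$$

for all $\sigma,\tau,\lambda,\mu>0$ and all real $d$. Letting the four scale factors tend to zero, with $\varphi(|d|)\ne0$, gives $1\in\mathcal A$. So $\mathcal A$ is a von Neumann algebra.

Let $Y^\circ$ be the set where the $\xi_i$ are distinct, the $\eta_j$ are distinct, and all $y_l\ne0$. It has full measure, and $\Gamma$ acts freely on it. We claim that two points $q,q'\in Y^\circ$ at which all the functions (10) agree differ by an element of $\Gamma$.

As functions of $(\sigma,\tau)$, exponentials with different $(\xi_i,\eta_j)$ are linearly independent. Letting $\lambda,\mu\to0$, we see that the axial coordinates of $q$ and $q'$ agree after a permutation. By the same independence, the factors $\varphi$ then agree for each pair $(i,j)$ separately. Write $(u,\zeta)=\lambda\boldsymbol\rho_i-\mu\boldsymbol\rho_j$, and use primes for $q'$. For all $d$,

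$$
\varphi\big(\sqrt{u^2+(\zeta+d)^2}\big)=\varphi\big(\sqrt{u'^2+(\zeta'+d)^2}\big). \tag{11}
$$

For small $\lambda,\mu$, this function of $d$ is not identically zero. It is symmetric about both $-\zeta$ and $-\zeta'$. Two different centers of symmetry would make it periodic, which its decay excludes, so $\zeta=\zeta'$. If $u^2\neq u'^2$, then (11) makes $\varphi(\sqrt t)$ periodic for $t\ge\min(u^2,u'^2)$. It would then vanish there, and so would (11), a contradiction.

Thus $\lambda z_i-\mu z_j$ and $(\lambda y_i-\mu y_j)^2$ agree at $q$ and $q'$ for all small $\lambda,\mu$. It follows that all $z_l$, $y_l^2$ and $y_iy_j$ agree. Hence $y_l'=\pm y_l$ with one common sign, which proves the claim.

By continuity, rational parameters in (10) suffice to separate the orbits of $\Gamma$. A countable family of Borel functions that separates the points of a standard Borel space generates its Borel sets [16]. Applying this to $Y^\circ/\Gamma$, we find that $\mathcal A$ contains all bounded $\Gamma$-invariant functions of $q$.

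Free flight also has the product form. Use mass-weighted coordinates on $Y$, in which $\Gamma$ acts orthogonally and the kinetic energy is $p^2/2$. For $f(q)=e^{-\beta|q|^2}$,

$$
e^{itp^2/2}f(q/t)\,e^{-itp^2/2}=f(p+q/t)=e^{-i|q|^2/2t}f(p)\,e^{i|q|^2/2t}.
$$

The right side tends strongly to $f(p)$ as $t\to\infty$. So $e^{-\beta p^2}\in\mathcal A$ for every $\beta>0$.

Let $C$ be a bounded operator commuting with $\mathcal A$. Since it commutes with all invariant functions of $q$, it acts within each orbit of $\Gamma$:

$$
(C\psi)(q)=\sum_{\gamma\in\Gamma}c_\gamma(q)\,\psi(\gamma q),
$$

with bounded $c_\gamma$. Equating the integral kernels of $Ce^{-\beta p^2}$ and $e^{-\beta p^2}C$ gives

$$
\sum_{\gamma}\big[c_\gamma(q)-c_\gamma(\gamma^{-1}q')\big]\,e^{-|\gamma q-q'|^2/4\beta}=0. \tag{12}
$$

For almost every $(q,q')$ this holds for all rational $\beta>0$, hence for all $\beta>0$. Also for almost every $(q,q')$, the distances $|\gamma q-q'|$ are all different. Each bracket must then vanish, so each $c_\gamma$ is constant, and $C$ is a linear combination of elements of $\Gamma$. By the bicommutant theorem [15], $\mathcal A$ contains every bounded operator commuting with $\Gamma$.

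Tensor products span a weak-$*$ dense set of operators on the sector. Averaging them over $\Gamma$ and using (8), we conclude that $\mathfrak b$ contains every bounded operator on the sector that commutes with $\Gamma$. An allowed unitary equals $e^{iA}$ in each sector, with $A$ a bounded Hermitian operator of this kind. It is therefore a finite product of elements of $G$. This proves (ii).

For (iii), note that (2) was used only to obtain (5) and to ensure $v_{12}\not\equiv0$. The third setting gives $\sum_lx_l^2\in\mathfrak g$. Repeating (3) and (4) along $x$, with $g_x\neq0$, gives the axial dilations and translations of either species.

Let $b\not\equiv0$ be the convolution of $v_{12}(|x|)$ with an even test function. Shrinking the radial coordinates and averaging over axial translations gives

$$
\sum_{ij}b\big(x_0+\lambda(x_i-x_j)\big)\in\mathfrak g
$$

for all real $x_0$ and $\lambda>0$. The limit $\lambda\to0$ at a point where $b(x_0)\ne0$ gives $N_1N_2\in\mathfrak g$. Since $b$ is even and smooth,

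$$
\lambda^{-2}\big[b(x_0+\lambda x)+b(-x_0+\lambda x)-2b(x_0)\big]\to b''(x_0)\,x^2 .
$$

As $b$ decays, $b''(x_0)\neq0$ for some $x_0$. This gives (5) and completes the proof.

We now return to the K-Rb mixture, which satisfies $\delta_x\delta_z\ne0$. A rotation of the potassium cloud alone, by any angle, about the axis parallel to $y$ through its center is an allowed unitary. A switching sequence can therefore take the ground state arbitrarily close to the standard initial state for a scissors oscillation of K. In that state neither cloud is displaced, and the reduced state of Rb is unchanged. The accompanying dipole motion seen in Ref. [2] is thus a feature of the pulse used there, and can be avoided.

Every other state that is even under $M$ can be approached as well. Examples are a vortex along $y$ in one species, or a superposition of the ground state with a single even eigenstate, in which all observables oscillate at one frequency. Because the theorem acts on all sectors at once, one sequence serves for all atom numbers up to any given bound. Shot-to-shot fluctuations of $N_1$ and $N_2$ are therefore no obstacle.

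The theorem also gives a coherent counterpart of sympathetic cooling. Take any initial density matrix of the Bose mixture, and any orbital $\chi$ that is even in $y$. Choose a finite-dimensional subspace that carries all but $\varepsilon$ of the weight and is spanned by states of definite atom numbers and parity. For each choice of numbers and parity, the states $\chi^{\otimes n_1}\otimes\Phi$, with $\Phi$ a state of Rb, form an infinite-dimensional space. Some allowed unitary therefore maps the chosen subspace into these spaces. By (ii), a switching sequence puts all K atoms in $\chi$ with probability above $1-2\varepsilon$, the entropy being left in Rb.

These are existence statements for the model (1), which has a perfectly harmonic trap, bounded potentials and no losses. The approximation is in norm, and so controls the statistics of bounded observables. The proof relies on recurrences and gives no estimate of the duration. For $10^4$ atoms, we expect the sequences it provides to be far longer than the lifetime of a real sample.

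In conclusion, the off-axis collisions that produce scissors-like oscillations in a two-species superfluid suffice for complete control of its many-body state, up to one mirror symmetry. Two values of the radial confinement are enough, and the condition $\delta_x\delta_z\neq0$ is both necessary and sufficient. Finding short sequences for specific targets, and removing the tail condition (2) without a third trap setting, remain open problems.

---

[1] D. Guéry-Odelin and S. Stringari, Phys. Rev. Lett. **83**, 4452 (1999); O. M. Maragò *et al.*, Phys. Rev. Lett. **84**, 2056 (2000).

[2] G. Modugno, M. Modugno, F. Riboli, G. Roati, and M. Inguscio, Phys. Rev. Lett. **89**, 190404 (2002); cond-mat/0205485.

[3] M. Modugno *et al.*, cond-mat/0207158.

[4] K. Kasamatsu, M. Tsubota, and M. Ueda, cond-mat/0309539; M. Rodríguez *et al.*, cond-mat/0310498; O. V. Marchukov *et al.*, arXiv:2604.23219.

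[5] L. Cavicchioli *et al.*, arXiv:2207.13599.

[6] M. Mirrahimi and P. Rouchon, IEEE Trans. Autom. Control **49**, 745 (2004); A. Agrachev, B. Kazandjian, and E. Pozzoli, arXiv:2503.11307.

[7] W. Kohn, Phys. Rev. **123**, 1242 (1961); J. F. Dobson, Phys. Rev. Lett. **73**, 2244 (1994).

[8] T. Chambrion, P. Mason, M. Sigalotti, and U. Boscain, arXiv:0801.4893; U. Boscain *et al.*, Commun. Math. Phys. **311**, 423 (2012).

[9] K. Beauchard and E. Pozzoli, arXiv:2407.05698 and arXiv:2410.02383; E. Pozzoli, arXiv:2605.23665. For two interacting atoms driven by anharmonic potentials, see J. Hwang *et al.*, arXiv:2512.06429.

[10] S. Lloyd and S. L. Braunstein, Phys. Rev. Lett. **82**, 1784 (1999).

[11] H.-Y. Hu *et al.*, arXiv:2508.19075.

[12] R. S. Bliss and D. Burgarth, arXiv:1308.4629; M. Keyl, arXiv:1812.09211.

[13] D. Janzing, F. Armknecht, R. Zeier, and T. Beth, quant-ph/0103022; S. Lloyd, A. J. Landahl, and J.-J. E. Slotine, quant-ph/0303048. The algebra (8) is an infinite-dimensional version of the construction of Janzing *et al.*

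[14] M. Reed and B. Simon, *Methods of Modern Mathematical Physics*, Vols. I and II (Academic Press), Theorems VIII.21 and VIII.25 (convergence on a common core), VIII.31 (Trotter formula for an essentially self-adjoint sum) and X.12 (Kato-Rellich). For quadratic Hamiltonians, see G. B. Folland, *Harmonic Analysis in Phase Space* (Princeton, 1989), Ch. 4.

[15] J. B. Conway, *A Course in Functional Analysis*, 2nd ed. (Springer, 1990), Chs. V and IX. The Krein-Šmulian theorem states that a convex subset of a dual Banach space is weak-$*$ closed if its intersections with closed balls are. The bicommutant theorem states that a von Neumann algebra equals the commutant of its commutant.

[16] This is a consequence of the Lusin-Souslin theorem. See A. S. Kechris, *Classical Descriptive Set Theory* (Springer, 1995), Sec. 15.A.
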